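# The optimal order of the social connectivity time

Claude

*Autonomous unpublished manuscript*

**Abstract.** A stationary Poisson system of lazy random walkers moves on a connected $n$-vertex graph of average degree $d$, and walkers become acquainted when they meet. Benjamini and Hermon proved that the acquaintance graph is connected after $O(d^6\log^3n)$ steps, and after $O(d\log^3 n)$ steps if the graph is regular. We prove the optimal bounds $O(d^2\log^2n)$ and $O(\log^2n+d\log n)$. This settles their conjecture and, for regular graphs, improves on it. Both bounds are special cases of an estimate that is sharp simultaneously in the size, average degree, minimum degree and edge connectivity. We also determine the order of the connectivity time on every vertex-transitive graph, and the order of its $(1-1/n)$-quantile on every large regular graph.

## 1. Introduction

Let $G=(V,E)$ be a connected Eulerian digraph with $n\ge2$ vertices, without loops or parallel edges. An undirected graph is regarded as a digraph containing both orientations of each edge. Write $d_x$ for the out-degree of $x$, $d$ for the average degree, $\delta$ for the minimum degree, and
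$$\kappa=\min_{\emptyset\ne S\subsetneq V}\#\{(x,y)\in E: x\in S,\ y\notin S\}$$
for the edge connectivity. Thus $1\le\kappa\le\delta\le d$.

Place independent Poisson$(d_x/d)$ numbers of walkers at the vertices $x$. They perform independent lazy simple random walks with holding probability $1/2$ and transition matrix $P$. Two walkers *meet* if they occupy the same vertex at the same time. The *social connectivity time* $\mathrm{SC}$ is the first time at which every two walkers are joined by a chain of pairs that have met.

The letters $c,C$ and the symbol $\asymp$ refer to positive absolute constants, unless a subscript shows a dependence.

### Previous results

The best general upper bound that I know of is the main theorem of Benjamini and Hermon [2, Theorem 1]. The table compares their bounds with ours. All hold with probability $1-O(1/n)$, up to constant factors.

| Class | Proved in [2] | Conjecture 8.2 of [2] | This paper |
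|---|---|---|---|
| average degree $d$ | $d^6\log^3n$ | $d^2\log^2n$ | $d^2\log^2n$ |
| $d$-regular | $d\log^3n$ | $d\log^2n$ | $\log^2n+d\log n$ |
| vertex-transitive, undirected | $\log^3n$ | $\log^2n$ | $d^{-1}\log^2n+\log n$ |

The exact order was found in [2] for cycles and expanders, and stated there for tori. For regular undirected graphs, [2, Theorem 2] shows that $\mathrm{SC}\ge s_*(G)$ with high probability, where
$$s_*(G)+1=\min\Big\{t\ge1:\ t>\tfrac1{32}\log n\cdot\min_x\sum_{i=0}^tP^{2i}(x,x)\Big\}.$$
It is conjectured there that $\mathbb E\,\mathrm{SC}\asymp s_*(G)+1$ for vertex-transitive graphs. The model on infinite graphs is studied in [5].

### New results

Put
$$\Lambda(G)=\frac{d^2}{\kappa\delta^2}\log^2n+\frac d\kappa\log n .$$

**Theorem 1.** For every connected Eulerian digraph and every $a>0$,
$$\mathbb P\big(\mathrm{SC}>C_a\Lambda(G)\big)\le n^{-a},\qquad \mathbb E\,\mathrm{SC}\le C\Lambda(G).$$

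A connected vertex-transitive undirected graph has $\kappa=d$ [4, Lemma 3.3.3]. So Theorem 1 gives the last column of the table and proves Conjecture 8.2 of [2]. The bound is optimal in all four parameters.

**Theorem 2.** Fix $\varepsilon\in(0,1)$. For all integers with $3\le k\le D/2$ and $D\le\Delta\le\nu^{1-\varepsilon}$, there is an undirected graph with
$$n\asymp\nu,\qquad d\asymp\Delta,\qquad\delta=D,\qquad\kappa\asymp k,$$
regular if $D=\Delta$, such that $\mathbb P(\mathrm{SC}\ge c_\varepsilon\Lambda(G))\to1$ as $\nu\to\infty$, uniformly in $k,D,\Delta$.

Our method is also optimal for individual graphs. Define
$$\mathcal G(t)=\max_x\frac d{d_x}\sum_{i=0}^tP^i(x,x),\qquad t(G)=\min\{t\in\mathbb N:t\ge\mathcal G(t)\log n\}.$$
Let $q(G)$ be the least integer $t\ge0$ with $\mathbb P(\mathrm{SC}>t)\le1/n$.

**Theorem 3.** Let $r\in(0,1]$. If $G$ is undirected, $\delta\ge rd$ and $n\ge n_0(r)$, then
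$$c_r\Big(t(G)+\frac d\kappa\log n\Big)\le q(G)\le C\Big(t(G)+\frac d\kappa\log n\Big).$$
The upper bound holds for all connected undirected graphs.

This covers regular graphs and graphs of bounded average degree.

Let $\tau_1$ be the first time by which every walker has met another, with $\tau_1=0$ if there are fewer than two walkers. Let $\tau_2$ be the first time by which every vertex has been visited, with $\tau_2=0$ if there are no walkers.

**Theorem 4.** For connected vertex-transitive undirected graphs,
$$\mathbb E\,\mathrm{SC}\asymp\mathbb E\tau_1\asymp\mathbb E\tau_2\asymp t(G)\asymp s_*(G)+1.$$
With probability at least $1-Cn^{-1/2}$, each of $\mathrm{SC},\tau_1,\tau_2$ lies in $[c\,t(G),C\,t(G)]$.

This proves the conjecture on $s_*(G)$ and answers Open Problem 8.4 of [2].

**Theorem 5.** On regular Eulerian digraphs, Theorem 1 also holds when the process starts with exactly one walker at each vertex.

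The previous bound in this setting was $O(d\log^3n)$ [2].

*Remark.* Example 8.6 of [2] sketches a lower bound $cd\log^2(n/d)$ for a $d$-regular ring of cliques. Theorem 1 shows that this is incorrect when, for instance, $d\asymp\sqrt n$. The sketch rescales time by $d$, whereas a walker changes clique on the time scale $d^2$. By Theorems 1 and 2, the worst case for regular graphs of degree of order $d\le n^{1-\varepsilon}$ is $\log^2n+d\log n$.

### Method

The proof in [2] uses $\log n$ consecutive time intervals, each of length $\log^2n$ when $d$ is bounded. We use one time interval and add walkers instead. First we expose half of the walkers. We show that, for *every* bipartition of them, the trajectories meeting both parts have large intensity. The other half of the walkers then connects the first half.

This last step is a hypergraph form of the cut criterion for network reliability (see Alon [1]). Sprinkling on top of an everywhere dense configuration is in the spirit of [3]. The main new ingredient is the cut estimate, Lemma 10.

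## 2. A tail bound for lazy Markov chains

In this section $P$ is any irreducible transition matrix on a finite set $V$, with $|V|\ge2$ and $P(x,x)\ge1/2$ for all $x$. Reversibility is not assumed.

Let $m$ be a positive stationary measure of total mass $N$. Let $\mu=\sum_xm(x)\mathbb P_x$ be the corresponding shift-invariant measure on paths $(X_t)_{t\ge0}$. The trajectories of the walkers form a Poisson process of intensity $\mu$.

Inner products and the norm $\|\cdot\|$ are those of $L^2(m)$. The Dirichlet form is
$$\mathcal E(f)=\langle f,(I-P)f\rangle=\tfrac12\sum_{x,y}m(x)P(x,y)(f(x)-f(y))^2 .$$
Composing $f$ with a 1-Lipschitz function does not increase $\mathcal E(f)$. We also have
$$\langle Pf,1\rangle=\langle f,1\rangle,\qquad \|f\|^2-\|Pf\|^2\ge\mathcal E(f).\tag{1}$$
For the inequality, write $P=(I+Q)/2$. The Markov operator $Q$ preserves $m$, so $\|Qf\|\le\|f\|$. Hence $\|Pf\|^2\le\frac12\|f\|^2+\frac12\langle f,Qf\rangle=\langle f,Pf\rangle$.

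For real $T>0$ define
$$\operatorname{cap}(T)=\min_{\|f\|_\infty=1}\big(\|f\|^2+T\mathcal E(f)\big),\qquad w=\min_{\emptyset\ne S\subsetneq V}\mathcal E(1_S),$$
$$\theta(T)=\min\{\operatorname{cap}(T),\,wT\}.$$
In the first minimum we may take $f\ge0$. The function $\theta(T)$ is nondecreasing and tends to $N$, while $\theta(T)/T$ is nonincreasing.

**Theorem 6.** For every integer $T\ge1$,
$$\mathbb P(\mathrm{SC}>3T)\le2Ne^{-\theta(T)/144}.$$

The proof takes four lemmas. The first concerns hitting a moving target. For infinite regular graphs, a bound of order $\sqrt T$ appears in [5].

**Lemma 7.** Let $T\ge1$ be an integer and $z_0,\dots,z_T\in V$. Then
$$M:=\mu(X_t=z_t\text{ for some }0\le t\le T)\ge\operatorname{cap}(T)/3.$$

*Proof.* Let $h_t(x)$ be the probability that a walk at $x$ at time $t$ satisfies $X_s=z_s$ for some $s\in[t,T]$. Put $h_{T+1}=0$ and $M_t=\langle h_t,1\rangle$. Then $h_t(z_t)=1$ and $0\le Ph_{t+1}\le h_t\le1$. In particular $M_t\le M_0=M$, and
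$$\|h_t\|^2-\|Ph_{t+1}\|^2\le2\langle h_t-Ph_{t+1},1\rangle=2(M_t-M_{t+1}).$$
Summing and using (1),
$$\sum_{t=0}^T\mathcal E(h_t)\le\sum_{t=0}^T\big(\|h_t\|^2-\|Ph_t\|^2\big)\le\sum_{t=0}^T\big(\|h_t\|^2-\|Ph_{t+1}\|^2\big)\le2M.\tag{2}$$
So some $t$ has $T\mathcal E(h_t)\le2M$. Since $\|h_t\|^2\le M$ and $\|h_t\|_\infty=1$, we get $\operatorname{cap}(T)\le3M$. ∎

The next lemma is a discrete analogue of the Modica–Mortola bound on the energy of an interface [7].

**Lemma 8.** Let $T>0$ and $v:V\to[0,1]$, with $\max v\ge1/3$ and $\min v\le2/3$. Then
$$\langle v,1-v\rangle+T\mathcal E(v)\ge\theta(T)/9 .$$

*Proof.* Suppose that $v$ takes a value in $[1/3,2/3]$. Then $f=\min(v,1-v)$ satisfies $\|f\|_\infty\ge1/3$, $f^2\le v(1-v)$ and $\mathcal E(f)\le\mathcal E(v)$. The left side is therefore at least $\operatorname{cap}(T)/9$.

Otherwise $S=\{v>2/3\}$ is a nonempty proper subset of $V$, and $v<1/3$ off $S$. Then $\mathcal E(v)\ge\mathcal E(1_S)/9\ge w/9$. ∎

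**Lemma 9.** Let $T\ge1$ be an integer, $g:V\to[0,1]$ and $u=P^Tg$. Then
$$\langle u,1-u\rangle\ge\min\Big\{\frac{\theta(T)}{18},\ \frac23\langle g,1\rangle,\ \frac23\langle1-g,1\rangle\Big\}.$$

*Proof.* Put $\Phi_t=\langle P^tg,1-P^tg\rangle=\langle g,1\rangle-\|P^tg\|^2\ge0$. By (1), $\Phi_{t+1}-\Phi_t\ge\mathcal E(P^tg)$. Hence there is $t<T$ such that $v=P^tg$ satisfies
$$T\mathcal E(v)\le\Phi_T,\qquad\langle v,1-v\rangle\le\Phi_T.$$
If $\max v<1/3$, then $\Phi_T\ge\frac23\langle v,1\rangle=\frac23\langle g,1\rangle$. If $\min v>2/3$, then likewise $\Phi_T\ge\frac23\langle1-g,1\rangle$. In the remaining case Lemma 8 gives $2\Phi_T\ge\theta(T)/9$. ∎

Fix an integer $T\ge1$, and write $\theta=\theta(T)$, $I_1=[0,T]$ and $I_2=[2T,3T]$. For a finite family $\omega$ of paths, call a path *exceptional* if, during at least one of $I_1$ and $I_2$, it meets no member of $\omega$. Let $\eta(\omega)$ be the $\mu$-measure of the exceptional paths.

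**Lemma 10.** For every partition $\omega=A\sqcup B$ into nonempty parts,
$$\rho:=\mu\big(X\text{ meets both }A\text{ and }B\text{ during }[0,3T]\big)\ge\frac\theta{18}-\eta(\omega).$$

*Proof.* We may assume $\rho<\theta/18$. Let $F_i$ be the set of paths that meet $A$ during $I_i$. A nonexceptional path in $F_1\triangle F_2$ meets $A$ in one interval and $B$ in the other. Thus
$$\mu(F_1\triangle F_2)\le\rho+\eta(\omega).\tag{3}$$

Let $g(y)$ be the conditional probability of $F_2$ given $X_{2T}=y$, and let $u=P^Tg$. By the Markov property at time $T$ and stationarity,
$$\mu(F_1\triangle F_2)=\int\big[1_{F_1}(1-u(X_T))+1_{F_1^c}\,u(X_T)\big]\,d\mu\ge\langle u,1-u\rangle.\tag{4}$$

Apply Lemma 7 on $I_2$ to one path of $A$. This gives $\langle g,1\rangle=\mu(F_2)\ge\theta/3$. Similarly, the paths meeting $B$ during $I_2$ have measure at least $\theta/3$. Those among them that lie in $F_2$ have measure at most $\rho$. Hence
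$$\langle1-g,1\rangle=\mu(F_2^c)\ge\theta/3-\rho\ge5\theta/18.$$
Lemma 9 now gives $\langle u,1-u\rangle\ge\theta/18$. Combine this with (3) and (4). ∎

*Proof of Theorem 6.* If $\theta<72$, the claimed bound is at least $N$, which bounds the probability that there is any walker. So assume $\theta\ge72$.

Split the walkers into independent Poisson processes $\omega$ and $\omega'$, each of intensity $\mu/2$. By Lemma 7, a fixed path avoids $\omega$ during $I_i$ with probability at most $e^{-\theta/6}$. Therefore $\mathbb E\eta(\omega)\le2Ne^{-\theta/6}$, and by Markov's inequality
$$\mathbb P(\eta(\omega)>\theta/36)\le Ne^{-\theta/6}.\tag{5}$$
For the same reason,
$$\mathbb P(\text{some walker of }\omega'\text{ avoids }\omega\text{ during }I_1)\le\tfrac N2e^{-\theta/6}.\tag{6}$$

Condition on $\omega$, and suppose that $\eta(\omega)\le\theta/36$. Generate $\omega'$ by letting whole paths arrive at rate $\mu$ during an auxiliary time $s\in[0,1/2]$. Start with the partition of $\omega$ into singletons. When a path arrives, merge all the blocks that it meets during $[0,3T]$. This defines a continuous-time Markov chain on partitions of $\omega$. Let $K_s$ be the number of blocks.

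Suppose that there are $K\ge2$ blocks. A path meeting $j\ge2$ of them lowers $K$ by $j-1\ge j/2$. By Lemma 10, the mean rate of decrease of $K$ is at least
$$\frac12\sum_{\text{blocks }A}\mu(X\text{ meets }A\text{ and }\omega\setminus A\text{ during }[0,3T])\ge\frac{\theta K}{72}.$$
Hence $y(s)=\mathbb E[(K_s-1)^+\mid\omega]$ satisfies $y'\le-\theta y/72$, and
$$\mathbb P(K_{1/2}\ge2\mid\omega)\le|\omega|e^{-\theta/144}.\tag{7}$$

If $K_{1/2}\le1$ and the event in (6) fails, then $\mathrm{SC}\le3T$. Since $\mathbb E|\omega|=N/2$, adding (5), (6) and the expectation of (7) proves the theorem. ∎

We also need to know that $\theta$ grows at least like a square root until it is of order $N$.

**Lemma 11.** For every real $T>0$ and integer $\ell\ge1$,
$$\theta(\ell^2T)\ge\min\{N/4,\ \ell\,\theta(T)/36\}.$$

*Proof.* Clearly $w\ell^2T\ge\ell\theta(T)$, so it remains to bound $\operatorname{cap}(\ell^2T)$. Let $f\ge0$ with $\max f=1$. If $\min f\ge1/2$, then $\|f\|^2\ge N/4$. Otherwise each of the functions
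$$v_j=\min\{1,(2\ell f-\ell-j+1)^+\},\qquad1\le j\le\ell,$$
takes both values $0$ and $1$.

The sets $\{0<v_j<1\}$ are disjoint subsets of $\{f>1/2\}$, so
$$\sum_j\langle v_j,1-v_j\rangle\le\tfrac14m(f>1/2)\le\|f\|^2.$$
Also $\sum_j|v_j(x)-v_j(y)|\le2\ell|f(x)-f(y)|$, so $\sum_j\mathcal E(v_j)\le4\ell^2\mathcal E(f)$. Summing Lemma 8 over $j$ gives $\ell\theta(T)/9\le4(\|f\|^2+\ell^2T\mathcal E(f))$. ∎

## 3. Proof of Theorem 1

From now on $P$ is the lazy walk on $G$, with $m(x)=d_x/d$ and $N=n$. Then
$$\mathcal E(f)=\frac1{4d}\sum_{(x,y)\in E}(f(x)-f(y))^2,\qquad w=\frac\kappa{2d}.$$
The formula for $w$ holds because equally many edges enter and leave each vertex set. Define
$$T_*=\min\{T\in\mathbb N:\theta(T)\ge\log n\}.$$
By Lemma 11, for all $a,b>0$ and $n\ge n_0(b)$,
$$\theta(T)\ge a\log n\quad\Longrightarrow\quad\theta\big(\lceil36b/a\rceil^2\,T\big)\ge b\log n.\tag{8}$$
There are finitely many graphs of each size. We may therefore assume that $n$ is large whenever the remaining cases can be absorbed into constants.

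**Proposition 12.** For every $a>0$, $\mathbb P(\mathrm{SC}>C_aT_*)\le n^{-a}$. Moreover, $\mathbb E\,\mathrm{SC}\le CT_*$.

*Proof.* Theorem 6 and Lemma 11 give, for every integer $\ell\ge1$,
$$\mathbb P(\mathrm{SC}>3\ell^2T_*)\le2n^{1-\ell/5184}+2ne^{-n/576}.\tag{9}$$

For very large times we use a crude bound. Take $T=32n^3$ in (2), so that some $t$ has $\mathcal E(h_t)\le2n/T$. For any $x$, Cauchy–Schwarz along a simple directed path from $z_t$ to $x$ gives
$$(1-h_t(x))^2\le4dn\,\mathcal E(h_t)\le1/4.$$
Thus $h_0\ge P^th_t\ge1/2$ everywhere. In other words, a walker started anywhere meets any given path within $32n^3$ steps with probability at least $1/2$. The expected number of pairs of walkers is $n^2/2$, so
$$\mathbb P(\mathrm{SC}>32n^3j)\le n^22^{-j}\qquad(j\ge1).\tag{10}$$

The probability bound follows from (9) for large $n$, and from (10) for bounded $n$. For the expectation, integrate the tail, using (9) up to time $32n^4$ and (10) afterwards:
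$$\mathbb E\,\mathrm{SC}\le3T_*\sum_{\ell\ge0}(2\ell+1)\min\{1,2n^{1-\ell/5184}\}+64n^5e^{-n/576}+64n^52^{-n}\le CT_*.\qquad∎$$

**Lemma 13.** For every $T>0$,
$$\theta(T)\ge c\min\Big\{n,\ \frac{\kappa T}d,\ \frac{\delta\sqrt{\kappa T}}d\Big\}.$$

*Proof.* Put $T_0=\delta^2/\kappa\ge\delta$. Let $f\ge0$ with $f(x)=\max f=1$.

If at least $\delta/2$ out-neighbours of $x$ have $f\ge1/2$, then $\|f\|^2\ge\delta^2/(8d)$. Otherwise at least $\delta/2$ of them have $f<1/2$, and $T_0\mathcal E(f)\ge\delta^2/(32d)$. Since $wT_0=\delta^2/(2d)$, we obtain $\theta(T_0)\ge\delta^2/(32d)$.

For $T\le T_0$ it follows that $\theta(T)\ge(T/T_0)\theta(T_0)\ge\kappa T/(32d)$. For $T\ge T_0$, apply Lemma 11 at $T_0$ with $\ell=\lfloor\sqrt{T/T_0}\rfloor\ge\sqrt{\kappa T}/(2\delta)$. ∎

Lemma 13 gives $T_*\le C\Lambda(G)$. Theorem 1 now follows from Proposition 12. ∎

*Other densities.* Multiplying $m$ by $\lambda>0$ multiplies $N$ and $\theta$ by $\lambda$. So at any density $\lambda$, for integers $T\ge1$,
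$$\mathbb P(\mathrm{SC}>3T)\le2\lambda n\exp\big(-c\lambda\min\{n,\ \kappa T/d,\ \delta\sqrt{\kappa T}/d\}\big).$$

## 4. Optimality

In this section and the next, $G$ is undirected. Then $P$ is self-adjoint and positive semidefinite on $L^2(m)$.

We use the Poincaré inequality for a square-integrable function $F$ of a Poisson process $\omega$ of intensity $\mu$ [6, Theorem 18.7]:
$$\operatorname{Var}F\le\int\mathbb E\big[(F(\omega\cup\{\gamma\})-F(\omega))^2\big]\,\mu(d\gamma).\tag{11}$$

**Lemma 14.** Let $S\subseteq V$, and let $T\ge1$ be an integer.

(a) If $0\le\phi\le1_S$ and $\phi\not\equiv0$, then
$$\mu(X_0,\dots,X_T\in S)\ge\|\phi\|^2\exp\big(-2T\mathcal E(\phi)/\|\phi\|^2\big).$$

(b) If $1_S\le f\le1$, then
$$\mu(X\text{ visits }S\text{ by time }T)\le2\langle f,1\rangle+T\mathcal E(f).$$

*Proof.* The restriction $P_S$ of $P$ to $S$ is positive semidefinite and has nonnegative entries. Jensen's inequality for its spectral measure gives
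$$\mu(X_0,\dots,X_T\in S)\ge\langle\phi,P_S^T\phi\rangle\ge\|\phi\|^2(1-z)^T,\qquad z=\mathcal E(\phi)/\|\phi\|^2.$$
Laziness and $\phi\ge0$ give $z\le1/2$. Thus $1-z\ge e^{-2z}$, which proves (a).

Part (b) is trivial if $f\equiv1$. Otherwise apply the last display to $S^c$ and $\phi=1-f$. Then use $(1-z)^T\ge1-Tz$ and $\|1-f\|^2\ge n-2\langle f,1\rangle$. ∎

### Proof of Theorem 2

We adapt the ring of cliques from [2].

**The graph.** Let $L=\lceil\nu/D\rceil$. Arrange in a ring $5L$ cliques of size $D+1$, followed by $\lceil\nu/\Delta\rceil$ cliques of size $\Delta+1$. Call these the small and large *blocks*. In each block choose $k$ vertices, called *ports*, and delete the edges of a $k$-cycle through them. Join the $j$th port of each block to the $j$th port of the next block. The $k$ edges between consecutive blocks form a *link*. There are at most $6L$ links.

The degrees are $D$ in small blocks and $\Delta$ in large blocks. Thus $n\asymp\nu$, $d\asymp\Delta$ and $\delta=D$.

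Suppose a cut splits a block of degree $D'$, leaving $s$ of its vertices on the smaller side. Then the cut contains at least $s(D'-1-s)\ge D'-2\ge k$ edges. Every other cut contains at least two links, and the boundary of one block is exactly two links. So $k\le\kappa\le2k$.

**Parameters.** Put
$$h=\frac\varepsilon{20}\log n,\qquad R=\Big\lceil\frac{hd}{D^2}\Big\rceil,\qquad T=\Big\lfloor\frac{hRd}k\Big\rfloor.$$
Then $T+1\ge c_\varepsilon\Lambda(G)$ and $R/L\le(1+h)\nu^{-\varepsilon}$. For large $\nu$ we have $T\ge1$ and $R\le L$.

**One link.** Divide the small blocks into five consecutive runs of $L$ blocks. Let $U$ be a block in the second or fourth run. We claim that the paths crossing the link after $U$ by time $T$ have measure at most $9h$.

If $R=1$, a union bound over time bounds this measure by $Tk/d\le h$.

If $R\ge2$, then $R\le2hd/D^2$. Let $f$ equal $(1-j/R)^+$ on the blocks at distance $j$ from $U$. It is supported on small blocks, and
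$$\langle f,1\rangle=\frac{RD(D+1)}d\le4h,\qquad T\mathcal E(f)=\frac{Tk}{dR}\le h.$$
A path crossing the link visits $U$, so Lemma 14(b) proves the claim.

**Many links.** Fix the second or fourth run. Let $Z$ count its blocks whose following link is crossed by no walker by time $T$. By the claim, $\mathbb EZ\ge Le^{-9h}$.

Let $W_t$ be the net number of clockwise link crossings of a path by time $t$. It is a martingale, because each port has one edge in each direction. The path crosses at most $2\max_{t\le T}|W_t|$ distinct links by time $T$. By (11), Doob's inequality and stationarity,
$$\operatorname{Var}Z\le16\int W_T^2\,d\mu\le16T\cdot\frac{6Lk}d\le96LhR.$$
Chebyshev's inequality gives
$$\mathbb P(Z=0)\le96h(R/L)e^{18h}\le96h(1+h)\nu^{-\varepsilon}n^{0.9\varepsilon}\to0.$$

So with high probability the second and fourth runs each supply an uncrossed link. The first and third runs each have $m$-mass at least $\nu/d\ge\nu^\varepsilon$. With high probability, both therefore contain a walker at time $0$. The two uncrossed links separate these walkers, so $\mathrm{SC}\ge T+1$. ∎

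### Proof of Theorem 3

**Capacity and the Green function.** Let $(\psi_j)$ be an orthonormal eigenbasis of $P$, with eigenvalues $\beta_j\in[0,1]$ and $\psi_1\equiv n^{-1/2}$. Fix an integer $T\ge1$ and put $b_j=1+T(1-\beta_j)$.

By Cauchy–Schwarz, the minimum of $\|f\|^2+T\mathcal E(f)$ subject to $f(x)=1$ equals
$$\operatorname{cap}_x=\Big(\sum_j\psi_j(x)^2/b_j\Big)^{-1}.$$
Its unique minimizer is $f_x=\operatorname{cap}_x\sum_j\psi_j(x)\psi_j/b_j$. Truncating to $[0,1]$ does not increase the functional, and $b_1=1$. Hence
$$0\le f_x\le1,\qquad\langle f_x,1\rangle=\operatorname{cap}_x,\qquad\operatorname{cap}(T)=\min_x\operatorname{cap}_x.\tag{12}$$

Put $\sigma_j=\sum_{i=0}^T\beta_j^i$. Then $b_j\sigma_j=\sigma_j+T(1-\beta_j^{T+1})\in[T,3T]$. Since $\mathcal G(T)=\max_x\sum_j\psi_j(x)^2\sigma_j$, we obtain
$$\frac T{\mathcal G(T)}\le\operatorname{cap}(T)\le\frac{3T}{\mathcal G(T)}.\tag{13}$$

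The first inequality gives $T_*\le\max\{t(G),\lceil w^{-1}\log n\rceil\}$. The second, together with (8) for $a=1$ and $b=3$, gives $t(G)\le CT_*$. Also $T_*\ge w^{-1}\log n$. Hence
$$T_*\asymp t(G)+\frac d\kappa\log n.\tag{14}$$
The upper bound on $q(G)$ now follows from Proposition 12.

**A lower bound on the tail.** Assume $\delta\ge rd$, so that $m(x)\ge r$ for all $x$. Write $\theta=\theta(T)$. We claim that
$$\mathbb P(\mathrm{SC}>T)\ge\tfrac14r^2e^{-24\theta/r}\qquad\text{whenever }8\theta\le n-1.\tag{15}$$

For $S\subseteq V$, consider the paths that during $[0,T]$ stay in $S$, stay in $S^c$, or visit both. Call their measures $\alpha$, $\alpha'$ and $\rho$, respectively. If there are walkers of the first two kinds and none of the third, then $\mathrm{SC}>T$. Thus
$$\mathbb P(\mathrm{SC}>T)\ge e^{-\rho}(1-e^{-\alpha})(1-e^{-\alpha'}).$$
Since $1-e^{-x}\ge\frac12\min(x,1)$, it suffices to find $S$ with $\alpha,\alpha'\ge re^{-8\theta/r}$ and $\rho\le8\theta$.

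If $\theta=wT$, take $S$ with $\mathcal E(1_S)=w$. A union bound over time gives $\rho\le2wT$. Lemma 14(a), applied to $1_S$ and $1_{S^c}$, bounds $\alpha$ and $\alpha'$ as required.

If $\theta=\operatorname{cap}(T)$, take $f=f_x$ with $\operatorname{cap}_x=\theta$, and let $S=\{f>1/2\}$. The function $\phi=(2f-1)^+$ has $\|\phi\|^2\ge r$ and $T\mathcal E(\phi)\le4\theta$. So Lemma 14(a) gives $\alpha\ge re^{-8\theta/r}$. By (12) and Lemma 14(b) applied to $\min(2f,1)$, the paths visiting $S$ have measure at most $8\theta$. Hence $\rho\le8\theta$ and $\alpha'\ge n-8\theta\ge1$. This proves (15).

**Conclusion.** Take $T=\max\{q(G),1\}$, so that $\mathbb P(\mathrm{SC}>T)\le1/n$. For $n\ge n_0(r)$, (15) forces $\theta(T)\ge\frac r{48}\log n>\frac12$. Since $\theta(1)\le w\le\frac12$, we have $T=q(G)$. By (8), $T_*\le C_r\,q(G)$, and (14) completes the proof. ∎

## 5. Proof of Theorem 4

Here $m\equiv1$, $\kappa=d$ and $w=1/2$. Fix a vertex $o$. Since $t(G)\ge\log n$, (14) gives $T_*\asymp t(G)$.

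Testing with $1_o$ gives $\operatorname{cap}(T)\le1+T/2\le3wT$ for $T\ge1$. So by (13),
$$\theta(T)/3\le T/\mathcal G(T)\le3\theta(T).\tag{16}$$
Because $P^i(o,o)$ is nonincreasing in $i$,
$$\mathcal G(T)/2\le\sum_{i=0}^TP^{2i}(o,o)\le\mathcal G(T).\tag{17}$$
Together with (8), these inequalities show that $s_*(G)+1\asymp T_*$.

**Upper bounds.** Proposition 12 bounds $\mathrm{SC}$, and $\tau_1\le\mathrm{SC}$. Lemma 7 with a constant target gives $\mathbb P(\tau_2>T)\le ne^{-\theta(T)/3}$. The argument for (10) gives $\mathbb P(\tau_2>32n^3j)\le n2^{-j}$. Thus (9) and (10) hold for $\tau_2$, and so does Proposition 12.

**Lower bounds.** We count isolated walkers, as in [2, Section 5]. For large $n$, let $T\ge1$ be the largest integer with $\theta(T)\le\frac1{100}\log n$. By (8), $T\asymp T_*$, and Lemma 13 gives $T\le C\log^2n$. By (16), $T/\mathcal G(T)\le0.03\log n$.

Two independent stationary walks meet on average $(2T+1)/n$ times during $[0,2T]$. Given that they meet by time $T$, this average is at least $\sum_{i\le T}P^{2i}(o,o)$. By (17), they meet by time $T$ with probability at most $6T/(n\mathcal G(T))$. In the same way, one stationary walk visits $o$ by time $T$ with probability at most $3T/(n\mathcal G(T))$.

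Let $Y$ count the walkers that have met nobody by time $T$, and let $Y'$ count the vertices not visited by time $T$. Write $M(\gamma)$ for the measure of the paths that meet $\gamma$ by time $T$. The Mecke formula [6, Theorem 4.1] and Jensen's inequality give
$$\mathbb EY=\int e^{-M(\gamma)}\mu(d\gamma)\ge ne^{-6T/\mathcal G(T)}\ge n^{0.82}.$$
Also $\mathbb EY'\ge ne^{-3T/\mathcal G(T)}\ge n^{0.82}$.

At each time an added walker visits one vertex and meets at most one previously isolated walker. So adding a walker changes each of $Y$ and $Y'$ by at most $T+1$. By (11), both variances are at most $n(T+1)^2$.

Chebyshev's inequality now shows that $Y,Y'\ge1$ with probability at least $1-Cn^{-1/2}$. There are at least two walkers except with probability $(1+n)e^{-n}$. On these events $\mathrm{SC}$, $\tau_1$ and $\tau_2$ all exceed $T\ge c\,t(G)$. This gives the lower bounds both in probability and in expectation. ∎

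## 6. Proof of Theorem 5

Now $G$ is a regular Eulerian digraph, $m\equiv1$, and one walker starts at each vertex. Fix an integer $T\ge1$ and write $\theta=\theta(T)$. We show that
$$\mathbb P(\mathrm{SC}>4T)\le3n^2e^{-\theta/288}.\tag{18}$$
Estimate (10) still holds, so the argument of Section 3 then applies with different constants.

**A heat kernel bound.** The transpose $P^*$ is a lazy transition matrix with the same Dirichlet form as $P$. By (1), for every $f$ there is $t<T$ with $T\mathcal E((P^*)^tf)\le\|f\|^2$. Consequently
$$\theta\,\|(P^*)^Tf\|_\infty^2\le\operatorname{cap}(T)\,\|(P^*)^tf\|_\infty^2\le2\|f\|^2.$$
Taking $f=P^T(\cdot,y)$ and evaluating at $y$ gives $\sum_xP^T(x,y)^2\le2/\theta$.

**Coupling with a Poisson system.** We use the soft local times of Popov and Teixeira [8, Section 4]. Let $\Pi$ be a unit-rate Poisson process on $V\times(0,\infty)$. Start with a level of height $0$ above every vertex. For each $x\in V$ in turn, raise the level above each $y$ at speed $P^T(x,y)$ until a new point of $\Pi$ is reached. Assign that point to the walker started at $x$.

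By memorylessness, the durations $\xi_x$ of these stages are independent exponential variables of mean one. The selected vertices are independent with laws $P^T(x,\cdot)$, so we may use them as the walkers' positions at time $T$. The final level above $y$ is $H(y)=\sum_x\xi_xP^T(x,y)$.

Since $\sum_xP^T(x,y)=1$ and $\log(1+z)\ge z-z^2/2$ for $z\ge0$, we have for $s>0$
$$\mathbb P(H(y)\le1/2)\le e^{s/2}\prod_x\big(1+sP^T(x,y)\big)^{-1}\le e^{-s/2+s^2/\theta}.$$
Take $s=\theta/4$. Then, except with probability $ne^{-\theta/16}$, every point of $\Pi$ of height at most $1/2$ is assigned to a walker.

**Connecting the walkers.** Give all points of $\Pi$ independent trajectories starting at time $T$. Those of height at most $1/2$ form a Poisson system $\omega$ of intensity $\mu/2$. By Theorem 6, $\omega$ becomes connected within $3T$ further steps, except with probability $ne^{-\theta/288}$.

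Let
$$\zeta=\sum_y\mathbb P_y(X\text{ avoids }\omega\text{ during its first }T\text{ steps}\mid\omega).$$
Lemma 7 gives $\mathbb E\zeta\le ne^{-\theta/6}$. Given $\Pi$ and $\omega$, each of the at most $n$ walkers outside $\omega$ avoids $\omega$ during $[T,2T]$ with probability at most $\zeta$. So all of them meet $\omega$, except with probability $n^2e^{-\theta/6}$.

Adding the three error probabilities proves (18). ∎

## References

1. N. Alon, A note on network reliability, in *Discrete Probability and Algorithms*, IMA Vol. Math. Appl. 72, Springer, 1995.
2. I. Benjamini and J. Hermon, Rapid social connectivity, *Electron. J. Probab.* 24 (2019), no. 32, 1–33. Statement numbers refer to arXiv:1608.07621.
3. I. Benjamini and V. Tassion, Homogenization via sprinkling, *Ann. Inst. Henri Poincaré Probab. Stat.* 53 (2017).
4. C. Godsil and G. Royle, *Algebraic Graph Theory*, Springer, 2001.
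5. J. Hermon, B. Morris, C. Qin and A. Sly, The social network model on infinite graphs, *Ann. Appl. Probab.* 30 (2020), 902–935.
6. G. Last and M. Penrose, *Lectures on the Poisson Process*, Cambridge University Press, 2017.
7. L. Modica and S. Mortola, Un esempio di Γ-convergenza, *Boll. Un. Mat. Ital. B* (5) 14 (1977).
8. S. Popov and A. Teixeira, Soft local times and decoupling of random interlacements, *J. Eur. Math. Soc.* 17 (2015); arXiv:1212.1605.
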